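# A short proof of soundness and completeness for the computability logic CL2

Claude

*Autonomous unpublished manuscript*

**Abstract**

Japaridze's system **CL2** axiomatizes the propositional fragment of computability logic with parallel and choice connectives and with both elementary and general atoms. We give a short, self-contained proof of its soundness and completeness at the original strength: a proof effectively yields one machine that wins under all interpretations, and an unprovable formula fails under an interpretation built from finitary $\Delta_2$ predicates. The argument uses no auxiliary calculus and no second machine model, and it does not assume the completeness of the elementary-base system **CL1**.

*MSC*: primary: 03B47; secondary: 03B70; 68Q10; 91A05

*Keywords*: Computability logic; Game semantics; Static games; Completeness

## 1 Introduction

This note reproves the main theorem of Japaridze's article [4]. It keeps much of the terminology of that article and of its predecessor [3], but assumes none of their results. The only theorem quoted without proof is Post's: a set of natural numbers is $\Delta_2$ iff it is decidable with an oracle for the halting problem.

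In [4], soundness is obtained by passing to a second calculus with "hybrid" atoms and maintaining an invariant, manageability, along the entire play of an easy-play machine. This takes eighteen preliminary lemmas. Completeness is reduced to that of **CL1** by a translation of proofs. The completeness of **CL1** in turn requires a dual calculus, a counterstrategy machine extracted from it, and a diagonalization [3]. The later theorems for extensions of **CL2** [6, 7, 8] also reach non-validity through an elementary-base fragment. The short completeness proof in [5] concerns only uniform validity.

Three observations let us do without this apparatus.

1. A strategy that wins under all interpretations allows the truth value of an atom to be selected after the play is over. This makes the rule for general atoms sound by a local argument, so soundness is a plain induction on proofs.
2. In the countermodel, the environment can always play, in the $k$th occurrence of a general atom, the number $k$. Each occurrence then has at most one partner, and no record of fresh moves is needed.
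3. The environment need not be a machine. We take a longest play that preserves unprovability and check that the machine has lost it. The $\Delta_2$ bound follows afterwards from a search with the halting oracle.

Several ingredients are borrowed. The $\sqcap\sqcup$-formulas that replace general atoms, and the idea of reading their unmatched remnants as general atoms again, come from [4]. Letting the input name the machine to be defeated comes from [3]. Copycat strategies, and defeating them by playing differently in different occurrences, go back at least to Blass [1]; a direct counterstrategy for general atoms, refuting uniform validity, appears in [8]. Rule-by-rule soundness proofs are customary in cirquent calculus; see [9] and its extension [10] to general atoms. In particular, our handling of Rules (a) and (b) follows that of Splitting and Choosing in [9].

## 2 Logic CL2

We first recall the semantics from [3]. The players are the machine $\top$ and the environment $\bot$, and $\wp$ ranges over them. We also treat them as truth values, with $\bot<\top$. A **move** is a finite string, a **run** is a finite or infinite sequence of moves labeled by players, and a **position** is a finite run. The run $\neg\Gamma$ is $\Gamma$ with its labels reversed. The run $\Gamma^\gamma$ consists of the moves of $\Gamma$ that begin with the string $\gamma$, with that prefix erased.

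An **input** is an infinite sequence of natural numbers. On each input, a **game** specifies which runs are legal and who wins each run. A run is legal iff all its nonempty finite initial segments are, and the special move ♠ is never legal. An illegal run is lost by the player $\wp$ who made its first illegal move, and is called **$\wp$-illegal**. A **predicate** is a game with no legal moves; it is true when $\top$ wins the empty run. It is **finitary** if it depends on only a fixed finite number of terms of the input.

The operations are defined separately on each input.

- $\Gamma$ is legal in $\neg A$ iff $\neg\Gamma$ is legal in $A$, and the two have opposite winners.
- $\Gamma$ is legal in $A_1\wedge\dots\wedge A_n$ iff each move begins with one of "$1.$", …, "$n.$" and each $\Gamma^{i.}$ is legal in $A_i$. Its winner is the conjunction of the winners of the $\Gamma^{i.}$. For $\vee$, take the disjunction instead.
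- The legal runs of $A_1\sqcap\dots\sqcap A_n$ are the empty run, won by $\top$, and the runs $\langle\bot i,\Delta\rangle$ with $\Delta$ legal in $A_i$, won by the winner of $\Delta$ in $A_i$. For $\sqcup$, interchange $\top$ and $\bot$.

Here $n\ge2$, and $A\to B$ abbreviates $\neg A\vee B$.

A run $\Delta$ is a **$\wp$-delay** of $\Gamma$ if each player makes the same sequence of moves in both and, whenever the $n$th move of $\wp$ follows the $k$th move of the other player in $\Gamma$, it does so in $\Delta$. A game is **static** if, on every input and for both $\wp$, every $\wp$-delay of a run won by $\wp$ is won by $\wp$.

An **HPM** is a deterministic Turing machine that can make moves and has read-only tapes showing the input and the current position. In each clock cycle the environment may add finitely many moves, which the machine can read from the next cycle on. Each behavior of the environment on input $e$ determines an **$e$-branch** of the computation, which spells a run. The machine **wins $A$ on $e$** if $\top$ wins all these runs, and **computes** $A$ if it wins $A$ on every input.

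**Formulas** are built with the above connectives from **elementary atoms** ($\top$, $\bot$ and the nonlogical $p,q,\dots$) and **general atoms** $P,Q,\dots$. An **interpretation** $^*$ assigns predicates to the nonlogical elementary atoms and static games to the general atoms, and hence a game $F^*$ to each formula $F$. The formula is **valid** if every $F^*$ is computable.

An occurrence in $F$ is **negative** if it lies under an odd number of negations, and **positive** otherwise. It is a **surface** occurrence if it lies under no $\sqcap$ or $\sqcup$. A **quasiatom** is a surface occurrence of an atom, a $\sqcap$-formula or a $\sqcup$-formula. Thus
$$F=C(G_1,\dots,G_k),$$
where the $G_j$ are the quasiatoms and $C$ is built with $\neg,\wedge,\vee$ from $k$ argument places, each used once. The **specification** $\gamma_j$ of $G_j$ is the string obtained by walking from the root to $G_j$ and writing "$i.$" on entering the $i$th argument of a $\wedge$ or $\vee$. No specification is a prefix of another.

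The **elementarization** $\|F\|$ replaces $\sqcap$-quasiatoms and negative surface general atoms by $\top$, and replaces $\sqcup$-quasiatoms and positive surface general atoms by $\bot$. We call $F$ **stable** if $\|F\|$ is a tautology.

Positive $\sqcap$-quasiatoms and negative $\sqcup$-quasiatoms **belong to** $\bot$. Negative $\sqcap$-quasiatoms and positive $\sqcup$-quasiatoms belong to $\top$. If a quasiatom with specification $\gamma$ and components $H_1,\dots,H_n$ belongs to $\wp$, each string $\alpha=\gamma i$ with $1\le i\le n$ is a **$\wp$-choice** of $F$. We write $F[\alpha]$ for $F$ with that quasiatom replaced by $H_i$. In this notation, **CL2** has the following rules.

**Rule (a):** Infer a stable $F$ from the set of all $F[\alpha]$, where $\alpha$ is a $\bot$-choice of $F$. This set may be empty.

**Rule (b):** Infer $F$ from $F[\alpha]$, where $\alpha$ is a $\top$-choice of $F$.

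**Rule (c):** Infer $F$ from $F'$, where $F'$ has a nonlogical elementary atom $q$, absent from $F$, in place of one positive and one negative surface occurrence of the same general atom.

Here is Theorem 2.3 of [4]. Its two halves are Lemmas 4.1 and 5.1 below.

**Theorem 2.1** *A formula $F$ is provable in* **CL2** *iff it is valid. Moreover:*

*a) From a* **CL2**-*proof of $F$ one can effectively construct an HPM that computes $F^*$ for all interpretations $^*$.*

*b) If $F$ is unprovable, there is an interpretation $^*$ such that $F^*$ is not computable, each elementary atom of $F$ denotes a finitary $\Delta_2$ predicate, and each general atom of $F$ denotes a game*
$$(A^1_1\sqcup\dots\sqcup A^1_m)\sqcap\dots\sqcap(A^m_1\sqcup\dots\sqcup A^m_m)$$
*whose components $A^a_b$ are finitary $\Delta_2$ predicates.*

## 3 Technical preliminaries

Throughout this section an input and an interpretation $^*$ are fixed.

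### 3.1 Runs of formulas

Let $F=C(G_1,\dots,G_k)$ as above. The $j$th **projection** $\Gamma_j$ of a run $\Gamma$ is $\Gamma^{\gamma_j}$ if $G_j$ is positive, and $\neg\Gamma^{\gamma_j}$ if $G_j$ is negative. As a Boolean function, $C$ is nondecreasing in its positive places and nonincreasing in its negative ones.

**Lemma 3.1** *For any games $A_1,\dots,A_k$, a run $\Gamma$ is legal in $C(A_1,\dots,A_k)$ iff each of its moves begins with some $\gamma_j$ and each $\Gamma_j$ is legal in $A_j$. Its winner is then $C(w_1,\dots,w_k)$, where $w_j$ is the winner of $\Gamma_j$ in $A_j$.*

**Proof.** Use induction on $C$. For a bare argument place the statement is trivial. The steps for $\neg,\wedge,\vee$ are the definitions of these operations, since $(\neg\Gamma)^\gamma=\neg(\Gamma^\gamma)$ and $(\Gamma^{i.})^\gamma=\Gamma^{i.\gamma}$. □

Say that $\wp$ **chooses in** a run of $F^*$ if the run contains $\wp\alpha$ for some $\wp$-choice $\alpha$ of $F$. By Lemma 3.1, if $\wp$ does not choose in a legal run, then its projections to the quasiatoms belonging to $\wp$ are empty.

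**Lemma 3.2** *Let $\alpha$ be a $\wp$-choice of $F$, and $\Phi$ a legal position of $F^*$ in which $\wp$ does not choose. For every $\Delta$, the run $\langle\Phi,\wp\alpha,\Delta\rangle$ of $F^*$ and the run $\langle\Phi,\Delta\rangle$ of $F[\alpha]^*$ are both legal or both illegal, and have the same winner.*

**Proof.** Let $\alpha=\gamma_j i$, and apply Lemma 3.1 to both games with the same $C$. Only the $j$th projections differ. One is a run $\Theta$ of the $i$th component of $G_j^*$. The other is the run of $G_j^*$ in which the proper player selects $i$ and $\Theta$ follows. So the two runs are legal together, and then have the same winner. Also, $\langle\Phi,\wp\alpha\rangle$ is legal. Applying the statement about legality to the initial segments of $\Delta$ shows that, if the runs are illegal, their first illegal move is the same move of $\Delta$. □

**Lemma 3.3** *Let $\Gamma$ be a legal run of $F^*$ in which neither player chooses. If $\|F\|^*$ is true, then $\top$ wins $\Gamma$. If $F$ has no general atoms, then $\Gamma$ is empty and the converse holds too.*

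**Proof.** Unless $G_j$ is a general atom, $\Gamma_j$ is empty, and its winner is the value that the $j$th place receives in $\|F\|^*$. The places of general atoms receive in $\|F\|$ the values least favorable to $\top$. Apply Lemma 3.1. □

### 3.2 Static games

Let $\pi$ and $\nu$ be strings, neither a prefix of the other. Call the moves $\pi\beta$ and $\nu\beta$ **copies** of each other. A **copycat run** is a run $\Sigma$ in which every move begins with $\pi$ or $\nu$, and the moves of $\top$ are exactly the copies of the moves of $\bot$, in the same order, each made after its original.

**Lemma 3.4** *Let $A$ be static and $\Sigma$ a copycat run. Regard $\Sigma^\pi$ as a play of $A$, and $\Sigma^\nu$ as a play of $\neg A$.*

1. *$\top$ wins at least one of the two plays.*
2. *The earliest move of $\Sigma$ that makes either play illegal, if there is one, is made by $\bot$.*

**Proof.** *Clause 1.* Each player has the same sequence of moves in $\Sigma^\pi$ as in $\neg\Sigma^\nu$. Suppose that in $\neg\Sigma^\nu$ the $n$th $\top$-move follows the $k$th $\bot$-move. Then $\Sigma$ contains, in this order, the $k$th $\pi$-move of $\bot$, its copy, the $n$th $\nu$-move of $\bot$, and its copy. So the $n$th $\top$-move follows the $k$th $\bot$-move in $\Sigma^\pi$ too, and $\Sigma^\pi$ is a $\top$-delay of $\neg\Sigma^\nu$. If $\top$ loses $\Sigma^\nu$ in $\neg A$, it wins $\neg\Sigma^\nu$ in $A$, and therefore wins $\Sigma^\pi$.

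*Clause 2* (compare Lemma 4.7 of [2]). Suppose that move is made by $\top$, with prefix $\gamma\in\{\pi,\nu\}$. Cut $\Sigma$ just after it, append the $\bot$-move $\gamma$♠, and then append all the copies that $\top$ still owes. The result is a copycat run whose play at $\gamma$ is $\top$-illegal. Its other play was legal at the cut and has since received only $\top$-moves, ending with ♠. So that play is $\top$-illegal as well, contradicting clause 1. □

The last lemma serves only to show that our countermodel is an interpretation.

**Lemma 3.5** *A game is static if, in each legal position, at most one player has legal moves.*

**Proof.** Let $\Delta\neq\Gamma$ be a $\wp$-delay of a run $\Gamma$ won by $\wp$, and let $\Phi$ be their longest common initial segment. By the definition of delay, $\Gamma$ continues after $\Phi$ with a move of $\wp$, and $\Delta$ with a move of the other player. If $\Phi$ is illegal, the runs have the same winner. Otherwise the next move of $\Gamma$ is legal, because $\wp$ wins $\Gamma$. Hence the next move of $\Delta$ is illegal, and $\wp$ wins $\Delta$. □

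## 4 Soundness of CL2

**Lemma 4.1** *From a* **CL2**-*proof of $F$ one can effectively construct an HPM that computes $F^*$ for every $^*$.*

**Proof idea.** For Rule (a) we wait for the environment's choice, and for Rule (b) we make our own. For Rule (c) we play copycat between the two occurrences and follow the strategy for the premise elsewhere. That strategy wins whatever $q$ means, so we may take $q$ to be the outcome of the play in the positive occurrence.

**Proof.** A **strategy** is a total computable function $\sigma$ from finite sequences of moves to finite sequences of moves, called replies. A run whose $\bot$-moves are $\alpha_1,\alpha_2,\dots$ (finitely or infinitely many) **obeys** $\sigma$ if its $\top$-moves form the concatenation
$$\sigma()\ \ \sigma(\alpha_1)\ \ \sigma(\alpha_1,\alpha_2)\ \dots$$
and each reply $\sigma(\alpha_1,\dots,\alpha_n)$ comes after $\alpha_n$. Say that $\sigma$ **solves** $F$ if $\top$ wins every such run in $F^*$, for all interpretations and inputs.

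A program for $\sigma$ effectively gives an HPM all of whose runs obey $\sigma$: play $\sigma()$, wait for $\alpha_1$, play $\sigma(\alpha_1)$, and so on. It therefore suffices, for each rule, to construct effectively a strategy $\sigma$ solving the conclusion $F$ from strategies solving the premises. In each case below, $\Gamma$ is any run obeying the constructed $\sigma$, and the interpretation and input are arbitrary.

**Case of Rule (a).** The replies of $\sigma$ are empty until the environment first makes a move $\alpha_j$ that is a $\bot$-choice of $F$. Let $\tau$ be the strategy for $F[\alpha_j]$. The reply to $\alpha_j$ is the concatenation $\tau()\,\tau(\alpha_1)\dots\tau(\alpha_1,\dots,\alpha_{j-1})$. From then on $\sigma$ replies as $\tau$ does, with $\alpha_j$ omitted from the argument.

If there is no such $\alpha_j$, then $\Gamma$ has only $\bot$-moves. It is either $\bot$-illegal or, since $F$ is stable, won by $\top$ by Lemma 3.3. Otherwise $\Gamma=\langle\Phi,\bot\alpha_j,\Delta\rangle$, where $\Phi$ has only $\bot$-moves and $\langle\Phi,\Delta\rangle$ obeys $\tau$. If $\Phi$ is illegal, $\top$ wins at once. If it is legal, $\top$ wins by Lemma 3.2.

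**Case of Rule (b).** Let $\tau$ solve $F[\alpha]$. Obtain $\sigma$ from $\tau$ by putting $\alpha$ in front of the initial reply $\tau()$. Then $\Gamma=\langle\Phi,\top\alpha,\Delta\rangle$, where $\Phi$ has only $\bot$-moves and $\langle\Phi,\Delta\rangle$ obeys $\tau$. Again either $\Phi$ is $\bot$-illegal or Lemma 3.2 applies.

**Case of Rule (c).** Let $\tau$ solve $F'$. Let $\pi$ and $\nu$ specify the positive and the negative occurrence of the general atom $P$ that $q$ replaces. Call a move *special* if it begins with $\pi$ or $\nu$. The strategy $\sigma$ replies to a special move with its copy. Its other replies, including the initial one, are those of $\tau$ to the subsequence of nonspecial moves.

Split $\Gamma$ into two subsequences: $\Sigma$, consisting of the special $\bot$-moves and the replies to them, and the remainder $\Gamma'$. Then $\Sigma$ is a copycat run and $\Gamma'$ obeys $\tau$.

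We first deal with illegal moves. Call an initial segment of $\Gamma$ *clean* if its part in $\Gamma'$ is legal in $F'^*$ and its part in $\Sigma$ gives legal plays of $P^*$ and $\neg P^*$. By Lemma 3.1, a segment with no special move in its $\Gamma'$-part is legal in $F^*$ iff it is clean. This proviso holds for clean segments, because $q^*$ has no legal moves, and hence also for their extensions by one $\bot$-move.

Suppose some finite segment is not clean, and take the shortest. Its last move is made by $\bot$: in $\Gamma'$ because $\top$ wins $\Gamma'$, and in $\Sigma$ by Lemma 3.4(2). By the preceding paragraph, this is the first illegal move of $\Gamma$ in $F^*$, so $\top$ wins.

Otherwise $\Gamma$ and $\Gamma'$ are legal, and all special moves lie in $\Sigma$. Let $w_\pi$ and $w_\nu$ be the winners in $P^*$ of the projections $\Sigma^\pi$ and $\neg\Sigma^\nu$ of $\Gamma$. Lemma 3.4(1) says that $w_\nu\le w_\pi$.

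Now reinterpret $q$ as the constant $w_\pi$. This changes neither $F^*$ nor the legality of $\Gamma'$, and $\top$ still wins $\Gamma'$ because $\tau$ solves $F'$. By Lemma 3.1, the winners of $\Gamma'$ and $\Gamma$ are values of the same Boolean function $C$. Their arguments agree except at the negative place $\nu$, where $\Gamma'$ has $w_\pi$ and $\Gamma$ has $w_\nu\le w_\pi$. By monotonicity, $\top$ wins $\Gamma$. □

## 5 Completeness of CL2

**Lemma 5.1** *If* **CL2** *does not prove $F$, then $F^*$ is not computable for some interpretation $^*$ of the form described in Theorem 2.1(b).*

**Proof idea.** Each general atom becomes a game in which one player selects a row of a matrix and the other then selects a column. In occurrence $k$, the environment always selects $k$. Two occurrences $a$ and $b$ can reach the same entry only if the machine selects $b$ in $a$ and $a$ in $b$, and this amounts to an application of Rule (c). Thus no move of the machine can make the current formula provable. When the machine has stopped and the environment has no move left that preserves unprovability, Rule (a) shows that the formula is not stable.

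**Proof.** Number the occurrences of general atoms in $F$ by distinct elements of $\{1,\dots,m\}$, where $m\ge2$. For each general atom $P$ of $F$, take distinct new elementary atoms $P^a_b$, $1\le a,b\le m$. Let $E$ be $F$ with every occurrence of each $P$ replaced by
$$\widehat P=(P^1_1\sqcup\dots\sqcup P^1_m)\sqcap\dots\sqcap(P^m_1\sqcup\dots\sqcup P^m_m).$$
An **assignment** $v$ gives truth values to the finitely many nonlogical atoms of $E$. Interpreting them as the corresponding constant predicates gives a game $E^v$.

Since $E$ has no general atoms, Lemma 3.3 shows that a legal first move must be a choice. Repeated use of this fact and of Lemma 3.2 shows that the legal runs of $E^v$ are exactly the sequences $\Phi=\langle\wp_1\alpha_1,\dots,\wp_n\alpha_n\rangle$ in which each $\alpha_i$ is a $\wp_i$-choice of $E[\alpha_1]\dots[\alpha_{i-1}]$. In particular, legality is decidable and independent of $v$. Legal runs have bounded length, as each choice shortens the formula. Writing $E_\Phi=E[\alpha_1]\dots[\alpha_n]$, the same two lemmas give
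$$\top\text{ wins the legal run }\Phi\text{ of }E^v\quad\text{iff}\quad v\text{ satisfies }\|E_\Phi\|.\tag{1}$$

Call the place of occurrence number $k$ **site $k$**, and follow the sites as choices rewrite $E$. A site below the surface is untouched until it is discarded or comes to the surface. A surface site stays on the surface, and its content can pass from $\widehat P$ to a row $P^a_1\sqcup\dots\sqcup P^a_m$, and then to an atom $P^a_b$. At a positive site $\bot$ selects $a$ and $\top$ selects $b$. At a negative site the roles are reversed.

A legal position $\Phi$ is **signed** if every selection by $\bot$ at a site is the number of that site. In a signed position, only a positive site $a$ or a negative site $b$ can have been reduced to the atom $P^a_b$. If both have, call these two sites **matched**. Let $F_\Phi$ be $E_\Phi$ with the content of each unmatched site replaced by the general atom that originally stood there.

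Call $\Phi$ **safe** if it is signed and $F_\Phi$ is unprovable. The empty position is safe, since its formula is $F$.

**Claim 1.** *Let $\Phi$ be safe. Appending a legal $\top$-move gives a safe position. If no $\langle\Phi,\bot\alpha\rangle$ is safe, then $\bot$ wins $\Phi$ in $E^v$ for some $v$.*

Consider how a signed extension by one move affects $F_\Phi$.

- The choices of $E_\Phi$ outside the sites are exactly the choices $\alpha$ of $F_\Phi$, by the same players. Such a move turns $F_\Phi$ into $F_\Phi[\alpha]$. If $\top$ makes it, unprovability is preserved because of Rule (b).
- A move at a site leaves $F_\Phi$ unchanged unless it creates a match. In that case a positive and a negative surface occurrence of some $P$ become $P^a_b$, an atom absent from $F_\Phi$. Whoever makes the move, unprovability is preserved because of Rule (c).

This proves the first assertion. Now suppose no $\langle\Phi,\bot\alpha\rangle$ is safe. By the second item, no surface site is waiting for a selection by $\bot$. By the first, $F_\Phi[\alpha]$ is provable for every $\bot$-choice $\alpha$ of $F_\Phi$. Since $F_\Phi$ is unprovable, Rule (a) shows that it is not stable. Take $v$ falsifying $\|F_\Phi\|$.

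The formulas $\|E_\Phi\|$ and $\|F_\Phi\|$ can differ only at unmatched surface sites. At such a site $\|F_\Phi\|$ has $\bot$ if the site is positive, and $\top$ if it is negative. In $E_\Phi$, the site holds either a choice formula belonging to $\top$ or an atom $P^a_b$. In the first case $\|E_\Phi\|$ has the same constant there. In the second, the atom occurs nowhere else in $\|E_\Phi\|$ and nowhere in $\|F_\Phi\|$, so we may reset its value under $v$ to that constant. After these changes $v$ falsifies $\|E_\Phi\|$, and (1) completes the proof of Claim 1.

**Claim 2.** *For every HPM $\mathcal H$ and input $e$, there is a $v$ such that $\mathcal H$ does not win $E^v$ on $e$.*

Suppose otherwise. Call a position *final* if it is the entire run spelled by some $e$-branch of $\mathcal H$. If a branch passes through a safe position and the environment never moves afterwards, its run is legal, since $\mathcal H$ would otherwise lose. That run is therefore finite, and it is safe by Claim 1.

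In particular, an environment that never moves produces a safe final position. As legal runs have bounded length, there is a longest safe final position $\Phi$. If some $\langle\Phi,\bot\alpha\rangle$ were safe, the environment could follow a branch spelling $\Phi$ until $\Phi$ is complete, play $\alpha$, and then stay silent. This would produce a longer safe final position. So no such $\alpha$ exists, and by Claim 1 the run $\Phi$ is lost by $\mathcal H$ in some $E^v$. This contradiction proves Claim 2.

It remains to defeat all machines with one interpretation. List the HPMs effectively as $\mathcal H_0,\mathcal H_1,\dots$, and put $e_c=(c,0,0,\dots)$. A **witness** for $c$ consists of an assignment $v$ and a finite initial part of an $e_c$-branch of $\mathcal H_c$, coded by the environment's moves in each cycle, whose last position $\Phi$ satisfies one of the following conditions:

- $\Phi$ is $\top$-illegal in $E^v$;
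- $\Phi$ is legal and won by $\bot$ in $E^v$, and $\mathcal H_c$ never moves again if the environment stays silent.

A witness shows that $\mathcal H_c$ does not win $E^v$ on $e_c$. Every $c$ has a witness by Claim 2, because a lost run is either $\top$-illegal or legal and finite. The condition "never moves again" is decidable with the halting oracle, and all the other conditions are decidable outright. Let $v_c$ be the assignment in the first witness for $c$. Then $c\mapsto v_c$ is a total function computable with the halting oracle.

For each nonlogical atom $r$ of $E$, let $r^*$ be true on an input with first term $c$ iff $v_c(r)=\top$. This predicate is finitary, and it is $\Delta_2$ by Post's theorem. For each general atom $P$ of $F$, let $P^*=\widehat P^{\,*}$. This game has the required form and is static by Lemma 3.5. Interpret all remaining nonlogical atoms as $\top$.

Then $F^*=E^*$, and on input $e_c$ this game coincides with $E^{v_c}$. Hence no $\mathcal H_c$ computes $F^*$. □
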